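# A short proof of the Markov embedding theorem for continuous time random walk limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meerschaert and Straka proved that a continuous time random walk limit becomes Markov when its age is added to the state, and that the overshooting limit becomes a Hunt process when its remaining lifetime is added. We give a short proof in the full coupled, time-inhomogeneous setting. The main point is that the Markov property of the age process follows from an identity between ordinary expectations. The proof uses no predictable processes, compensators or semimartingales. We also prove the accompanying formula for the one-time law, correcting it at exceptional times.

## 1. Introduction

### Known results

The main result of Meerschaert and Straka [10, Theorems 3.1 and 3.2] is Theorem 1 below. Theirs is the only proof I know in this generality. Later work quotes it [2, 3], and [4] is a recent survey of the subject. Zhang and Chen [13] prove the Markov property of the remaining-lifetime embedding directly for Brownian motion with an independent subordinator.

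The difficult half of the theorem concerns the age. The proof in [10] first finds the conditional law of the crossing jump given the strict past. This takes three steps (Lemmas A.2 and A.3 there):

1. The passage time is split into predictable and totally inaccessible parts.
2. Events of the strict past are represented by predictable processes.
3. The compensation formula for the jump measure of a semimartingale is applied twice.

The Markov property is then deduced from this conditional law. Conditioning on the strict past by means of a Lévy system goes back to Weil [12].

### What is new

We bypass the conditional law and all three steps. If a functional is unchanged by restarting the path before the passage time, and has mean zero from every starting point, then it has conditional mean zero given the strict past (Lemma 2). This is a variant of the familiar argument that a mean-zero additive functional is a martingale. It reduces the Markov property to a computation with unconditional laws.

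That computation needs only the classical formula of Ikeda and Watanabe [7, 11] for expected sums over jumps. We derive this formula from the definition of the generator in §3.5. Theorem 1 therefore rests on two textbook facts about a Feller process $Z$ [8, Theorem 19.17 and Proposition 25.20]:

- the strong Markov property;
- quasi-left-continuity: if stopping times $\sigma_n$ increase to $\sigma$, then $Z_{\sigma_n}\to Z_\sigma$ a.s. on $\{\sigma<\infty\}$.

The second is used only to prove the assertion of quasi-left-continuity itself. The Lipschitz, growth and transience assumptions of [10] are not needed for Theorem 1. The ideas of restarting at the passage time and of using the kernel identity (9) are retained from [10], but no result of that paper is used.

Sections 4 and 5 are not needed for Theorem 1. They treat the one-time law [10, Theorem 2.3], which makes the transition kernels explicit. Under the continuous-density hypothesis of [10], we prove it at every time after the start. In the driftless case without that hypothesis, we prove it for almost every time and show by an example that the published "every time" is false.

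## 2. Setting and theorem

Let $S=\mathbb R^d\times\mathbb R$, and write $\bar a$ for the last (time) coordinate of $a\in S$. Let $Z_u=(A_u,D_u)$ be a canonical Feller process on $S$, with laws $\mathbb P^z$, shifts $\theta_u$ and the usual right-continuous filtration $(\mathcal F_u)$. Put $Z_{0-}=Z_0$. As in [10], we assume the following.

**(H1)** $D$ is a.s. strictly increasing and unbounded. We discard all other paths.

**(H2)** The domain of the generator contains $C_c^\infty(S)$, and there
$$
\begin{aligned}
\mathcal Ag(x,s)={}&\beta\cdot\nabla_xg+\gamma\,\partial_sg+\tfrac12\operatorname{tr}(\alpha\nabla_x^2g)\\
&+\int\big[g(x+y,s+w)-g(x,s)-\mathbf 1_{[-1,1]^{d+1}}(y,w)\,y\cdot\nabla_xg\big]K(x,s;dy,dw).
\end{aligned}
$$
The coefficients depend on $(x,s)$, and $\gamma\ge0$. The kernel $K$ is carried by $\{w\ge0\}\setminus\{0\}$ and integrates $1\wedge(|y|^2+w)$.

For $t\in\mathbb R$ let $E_t=\inf\{u>0:D_u>t\}$. The points just before and at the passage are
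$$
L_t=Z_{E_t-}=(X_{t-},\,t-V_{t-}),\qquad O_t=Z_{E_t}=(Y_t,\,t+R_t).
$$
In the notation of [10], $X$ is the random walk limit, $V$ its age, $Y$ the overshooting limit and $R$ the remaining lifetime.

Put $\mathcal H_t=\mathcal F_{E_t}$ and $\mathcal G_t=\mathcal F_{E_t-}$. By definition, $\mathcal G_t$ is generated by $\mathcal F_0$ and the sets $B\cap\{u<E_t\}$ with $u\ge0$ and $B\in\mathcal F_u$.

For $v>0$, let $K_v(a;\cdot)$ be the restriction of $K(a;\cdot)$ to $\{w\ge v\}$, normalized to have mass one. If the restriction is zero, put $K_v(a;\cdot)=0$. Put $K_0(a;\cdot)=\delta_0$. For $s\le t$ and bounded Borel $f$ on $\mathbb R^d\times[0,\infty)$, define
$$
\begin{aligned}
P_{s,t}f(x,v)={}&f(x,v+t-s)\,K_v(x,s-v;\{w\ge v+t-s\})\\
&+\int_{w<v+t-s}K_v(x,s-v;dy,dw)\,\mathbb E^{(x+y,\,s-v+w)}f(X_{t-},V_{t-}),\\[4pt]
Q_{s,t}f(y,r)={}&\mathbf 1_{\{r>t-s\}}f(y,r-t+s)+\mathbf 1_{\{r\le t-s\}}\,\mathbb E^{(y,s+r)}f(Y_t,R_t).
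\end{aligned}
$$
These are the operators of [10]. In particular, $P_{s,t}f(x,0)=\mathbb E^{(x,s)}f(X_{t-},V_{t-})$.

**Theorem 1.** *Assume (H1) and (H2). Let $z\in S$ and let $f$ be bounded and Borel.*

**(A) Age.** *The process $(X_{t-},V_{t-})$ is $\mathcal G$-adapted, and for $\bar z\le s\le t$,*
$$
\mathbb E^z[f(X_{t-},V_{t-})\mid\mathcal G_s]=P_{s,t}f(X_{s-},V_{s-})\quad\text{a.s.}
$$
*For $q\le s\le t$, the identity $P_{q,s}P_{s,t}=P_{q,t}$ holds at every state. Also $P_{s,t}1(x,v)=1$ unless $K_v(x,s-v;\cdot)=0$, and $(X_{s-},V_{s-})$ a.s. avoids these exceptional states.*

**(B) Remaining lifetime.** *For every $\mathcal H$-optional time $T$ and every $t\ge0$,*
$$
\mathbb E^z[f(Y_{T+t},R_{T+t})\mid\mathcal H_T]=Q_{T,T+t}f(Y_T,R_T)\quad\text{a.s. on }\{T<\infty\}.
$$
*For $q\le s\le t$, we have $Q_{q,s}Q_{s,t}=Q_{q,t}$ and $Q_{s,t}1=1$. The process $(Y,R)$ is càdlàg and quasi-left-continuous for $\mathcal H$. It is thus a Hunt process.*

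The exception in (A) is left implicit in [10]. At those states $P_{s,t}$ is zero by definition, there as here.

## 3. Proof of Theorem 1

### 3.1 Paths

Since $D$ is right-continuous, strictly increasing and unbounded, $E$ is finite, continuous and nondecreasing, and
$$
u<E_t\iff D_u<t. \tag{1}
$$
Hence $E_t$ is a stopping time and $E_t\circ\theta_u=(E_t-u)^+$. Consequently,
$$
L_t\circ\theta_u=L_t\ \text{ if }u<E_t,\qquad O_t\circ\theta_u=O_t\ \text{ if }u\le E_t. \tag{2}
$$
For $t\ge D_0$ we have $\bar L_t\le t\le\bar O_t$. The process $O$ is càdlàg and $\mathcal H$-adapted. The variable $L_t$ is $\mathcal G_t$-measurable, because it is the limit of
$$
Z_0\mathbf 1_{\{E_t=0\}}+\sum_{k\ge0}Z_{k/n}\mathbf 1_{\{k/n<E_t\le(k+1)/n\}}.
$$

### 3.2 Two lemmas

**Lemma 2.** *Fix $s$. Let $\xi$ be a bounded measurable functional of the path such that*

1. *$\xi\circ\theta_u=\xi$ on $\{u<E_s\}$, for every $u\ge0$;*
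2. *$\mathbb E^b\xi=0$ whenever $\bar b\le s$.*

*Then $\mathbb E^z[\xi\mid\mathcal G_s]=0$ whenever $\bar z\le s$.*

*Proof.* For $B\in\mathcal F_u$, (1) and the Markov property at the fixed time $u$ give
$$
\mathbb E^z[\xi;\,B,\,u<E_s]=\mathbb E^z[\xi\circ\theta_u;\,B,\,D_u<s]=\mathbb E^z[\mathbb E^{Z_u}\xi;\,B,\,D_u<s]=0.
$$
For $B\in\mathcal F_0$ we have $\mathbb E^z[\xi;B]=\mathbb P^z(B)\,\mathbb E^z\xi=0$. These two kinds of events form a $\pi$-system that contains the whole space and generates $\mathcal G_s$. ∎

Let $N(a,C)=K(a;C-a)$ be the jump kernel written in terms of the landing point, and let $U^z(C)=\mathbb E^z\int_0^\infty\mathbf 1_C(Z_u)\,du$. The classical jump formula, proved in §3.5, states that for Borel $\phi\ge0$,
$$
\mathbb E^z\sum_{u:\,Z_{u-}\ne Z_u}\phi(Z_{u-},Z_u)=\int U^z(da)\int N(a,db)\,\phi(a,b). \tag{3}
$$

For $\bar a\le s$, put $J_s(a,C)=K_{s-\bar a}(a;C-a)$. Thus $J_s(a,\cdot)$ is the normalized restriction of $N(a,\cdot)$ to $\{\bar b\ge s\}$ if $\bar a<s$, and it is $\delta_a$ if $\bar a=s$. For $\bar a>s$, put $J_s(a,\cdot)=0$.

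**Lemma 3.** *Let $\bar z\le s$. Then $O_s=L_s$ a.s. on $\{\bar L_s=s\}$. For nonnegative or bounded Borel $\phi$,*
$$
\mathbb E^z[\phi(L_s,O_s);\,\bar L_s<s]=\int_{\bar a<s}U^z(da)\int_{\bar b\ge s}N(a,db)\,\phi(a,b), \tag{4}
$$
$$
\mathbb E^z\phi(L_s,O_s)=\mathbb E^z\int J_s(L_s,db)\,\phi(L_s,b). \tag{5}
$$

*Proof.* It suffices to take $\phi\ge0$. A jump time $u$ of $Z$ equals $E_s$ exactly when $D_{u-}\le s\le D_u$. Also $U^z\{\bar a=s\}=0$, since $D$ is strictly increasing. So (3), applied to $\phi(a,b)\mathbf 1_{\{\bar a\le s\le\bar b\}}$, shows that the right side of (4) equals $\mathbb E^z[\phi(L_s,O_s);L_s\ne O_s]$.

Taking $\phi=\mathbf 1_{\{\bar a=s\}}$ gives the first assertion. Since $\bar L_s<s$ forces $L_s\ne O_s$, (4) follows.

The right side of (4) is unchanged if $\phi(a,b)$ is replaced by its average $\int J_s(a,db')\phi(a,b')$. Thus the two sides of (5) receive equal contributions from $\{\bar L_s<s\}$. On $\{\bar L_s=s\}$, both integrands equal $\phi(L_s,L_s)$ a.s. ∎

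### 3.3 Proof of (A)

Identify the state $(x,v)$ at time $s$ with the point $a=(x,s-v)$, and do the same at every other time. The process becomes $L$, and the definition of $P$ becomes
$$
P_{s,t}f(a)=\int J_s(a,db)\,F(a,b),\qquad
F(a,b)=\begin{cases}f(a),&\bar b\ge t,\\ \mathbb E^bf(L_t),&\bar b<t.\end{cases} \tag{6}
$$
Here $f$ is now a bounded Borel function on $S$. Note that $F$ does not depend on $s$.

*Markov property.* Let $\bar z\le s\le t$. If $\bar O_s\ge t$, then $E_t=E_s$ by (1), so $L_t=L_s$. Otherwise $E_s<E_t$, so $L_t=L_t\circ\theta_{E_s}$ by (2). The strong Markov property at $E_s$, followed by (5), gives
$$
\mathbb E^zf(L_t)=\mathbb E^zF(L_s,O_s)=\mathbb E^zP_{s,t}f(L_s). \tag{7}
$$
By (2) and (7), the functional $\xi=f(L_t)-P_{s,t}f(L_s)$ satisfies both hypotheses of Lemma 2. Therefore
$$
\mathbb E^z[f(L_t)\mid\mathcal G_s]=P_{s,t}f(L_s).
$$

*Chapman–Kolmogorov equations.* Let $\bar a\le q\le s\le t$. By (6), and by (7) with starting point $b$,
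$$
P_{q,s}P_{s,t}f(a)=J_q(a,\{\bar b\ge s\})\,P_{s,t}f(a)+\int_{\bar b<s}J_q(a,db)\,\mathbb E^bf(L_t). \tag{8}
$$
The definition of $J$ gives
$$
J_q(a,\{\bar b\ge s\})\,J_s(a,db)=\mathbf 1_{\{\bar b\ge s\}}J_q(a,db), \tag{9}
$$
including when $\bar a=q$ or one of the restrictions is zero. So the two terms of (8) are the integrals of $F(a,b)\,J_q(a,db)$ over $\{\bar b\ge s\}$ and $\{\bar b<s\}$. Their sum is $P_{q,t}f(a)$.

*Total mass.* By (6), $P_{s,t}1(a)=J_s(a,S)$, which equals $1$ unless $J_s(a,\cdot)=0$. Taking $\phi=1$ in (5) shows that $J_s(L_s,S)=1$ a.s. ∎

### 3.4 Proof of (B)

If $\bar b>t$, then $O_t=b$ under $\mathbb P^b$. Hence the two cases in the definition of $Q$ combine into
$$
Q_{s,t}f(y,r)=\mathbb E^{(y,s+r)}f(Y_t,R_t). \tag{10}
$$
In particular $Q_{s,t}1=1$.

Let $T$ be $\mathcal H$-optional, put $E_\infty=\infty$, and let $B\in\mathcal H_{T+}$. Since $E$ is continuous and nondecreasing,
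$$
B\cap\{E_T<u\}=\bigcup_{q\in\mathbb Q}\big(B\cap\{T<q\}\big)\cap\{E_q<u\}\in\mathcal F_u.
$$
Thus $E_T$ is an $\mathcal F$-stopping time and $\mathcal H_{T+}\subset\mathcal F_{E_T}$. Taking $T$ constant shows that $\mathcal H$ is right-continuous.

As $E_T\le E_{T+t}$, (2) shows that $O_{T+t}$ is the passage point of the shifted path $\theta_{E_T}\omega$ over the level $T(\omega)+t$. This level is $\mathcal F_{E_T}$-measurable, and the shifted path starts at $(Y_T,T+R_T)$. The strong Markov property and (10) therefore give, on $\{T<\infty\}$,
$$
\mathbb E^z[f(Y_{T+t},R_{T+t})\mid\mathcal F_{E_T}]=Q_{T,T+t}f(Y_T,R_T).
$$
The right side is $\mathcal H_T$-measurable, so we may condition on $\mathcal H_T$ instead.

Taking $T$ constant and integrating gives $\mathbb E^zf(Y_t,R_t)=\mathbb E^zQ_{s,t}f(Y_s,R_s)$ for $s\le t$. With $z=(y,q+r)$, this is $Q_{q,t}f(y,r)=Q_{q,s}Q_{s,t}f(y,r)$.

Finally, if $\mathcal H$-optional times $T_n$ increase to $T$, then $E_{T_n}\uparrow E_T$. Quasi-left-continuity of $Z$ gives $O_{T_n}\to O_T$, and hence $(Y_{T_n},R_{T_n})\to(Y_T,R_T)$, a.s. on $\{T<\infty\}$. ∎

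### 3.5 Proof of the jump formula (3)

This formula is a special case of the compensation formula that [10] takes as known. We include a proof to keep the argument self-contained.

Let $f,g\in C_c^\infty(S)$ be nonnegative, with supports at distance $\rho>0$. Fix $m\in\mathbb N$ and put
$$
\Sigma_n=\sum_{0\le k<mn}\eta_k,\qquad\eta_k=f(Z_{k/n})\,g(Z_{(k+1)/n}).
$$
For a càdlàg path, $[0,m)$ splits into finitely many intervals $[u_i,u_{i+1})$ on which the oscillation is less than $\rho$. Only steps with $k/n<u_i\le(k+1)/n$ for some $i$ contribute. Hence $\Sigma_n\to\sum_{0<u\le m}f(Z_{u-})g(Z_u)$.

The functions $g_n(a)=n\big(\mathbb E^ag(Z_{1/n})-g(a)\big)$ converge uniformly to $\mathcal Ag$. Since $fg=0$,
$$
\mathbb E^z[\eta_k\mid\mathcal F_{k/n}]=n^{-1}(fg_n)(Z_{k/n}).
$$
So for some constant $C$ we have $\eta_k\le C$ and $\mathbb E^z[\eta_k\mid\mathcal F_{k/n}]\le C/n$. Expanding the square gives $\mathbb E^z\Sigma_n^2\le C^2(m+m^2)$. We may therefore pass to the limit in $\mathbb E^z\Sigma_n$:
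$$
\mathbb E^z\sum_{0<u\le m}f(Z_{u-})g(Z_u)=\mathbb E^z\int_0^m(f\mathcal Ag)(Z_u)\,du.
$$
On the support of $f$, (H2) reduces to $\mathcal Ag(a)=\int N(a,db)g(b)$. This proves (3), up to time $m$, for $\phi(a,b)=f(a)g(b)$.

These test functions determine the two measures in (3), up to time $m$, on each product of open balls with disjoint closures. Countably many such products cover $\{a\ne b\}$, which carries both measures. Let $m\to\infty$. ∎

This completes the proof of Theorem 1.

## 4. The explicit one-time law

The operators $P$ and $Q$ involve only $K$ and the one-time laws. For Markov additive processes and almost every $t$, these laws are due to Çinlar [5] and Maisonneuve [9]. For subordinators, the creeping term at every level is the Kesten–Neveu formula, which Griffin and Maller [6] extended to bivariate subordinators.

Fix $z=(\chi,\tau)$. For $t\ge\tau$, let $\kappa_t(dx)=\mathbb P^z(Y_t\in dx,\ V_{t-}=0)$. Lemma 3 says that
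$$
\begin{aligned}
\mathbb E^zf(X_{t-},Y_t,V_{t-},R_t)={}&\int f(x,x,0,0)\,\kappa_t(dx)\\
&+\int_{s<t}U^z(dx,ds)\int_{w\ge t-s}K(x,s;dy,dw)\,f(x,x+y,t-s,s+w-t).
\end{aligned} \tag{11}
$$
Since $E_t\downarrow0$ as $t\downarrow\tau$, we have $L_\tau=L_{\tau+}=O_\tau=z$, and $\kappa_\tau=\delta_\chi$. It remains to find $\kappa_t$ for $t>\tau$.

**Theorem 4.** *Assume (H1), (H2) and, as in [10], transience: $M(t):=U^z\{\bar a<t\}=\mathbb E^zE_t<\infty$ for all $t$.*

*(a) If $\gamma$ is continuous and $U^z$ has a continuous density $p$ on $\{\bar a>\tau\}$, then $\kappa_t(dx)=\gamma(x,t)p(x,t)\,dx$ for every $t>\tau$.*

*(b) If $\gamma\equiv0$, then $\kappa_t=0$ whenever $\liminf_{h\downarrow0}(M(t+h)-M(t))/h<\infty$. In particular, $\kappa_t=0$ for almost every $t>\tau$.*

*Proof.* We bound $\kappa_t$ above using the levels just after $t$, and below using the levels just before $t$. Both bounds use Dynkin's formula [8, Lemma 19.21]:
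$$
\mathbb E^b\psi(Z_\sigma)-\psi(b)=\mathbb E^b\int_0^\sigma\mathcal A\psi(Z_u)\,du
$$
for $\psi\in C_c^\infty(S)$ and bounded stopping times $\sigma$. It extends to integrable $\sigma$ by dominated convergence.

*Upper bound.* Let $0\le f\in C_c(\mathbb R^d)$, and put $m_h(x)=h^{-1}\mathbb E^{(x,t)}\int_0^{E_{t+h}}f(A_u)\,du$. Suppose that $f(x)>0$, and let $c>\gamma(x,t)/f(x)$.

Take $\psi(a)=(\bar a-t)\eta(a)$, where $0\le\eta\le1$ is a smooth cutoff equal to $1$ near $(x,t)$. If the support of $\eta$ is small enough, then
$$
\mathcal A\psi(x,t)=\gamma(x,t)+\int w\,\eta(x+y,t+w)\,K(x,t;dy,dw)<cf(x).
$$
Since $\mathcal A\psi$ is continuous, there is an open ball about $(x,t)$ on which $\eta=1$ and $\mathcal A\psi\le cf$. Let $\sigma>0$ be the minimum of $1$ and the exit time from this ball. As $\psi\ge0$ along the path, Dynkin's formula gives
$$
h\,\mathbb P^{(x,t)}(E_{t+h}<\sigma)\le\mathbb E^{(x,t)}\psi(Z_{\sigma\wedge E_{t+h}})\le c\,h\,m_h(x).
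$$
The probability tends to $1$ as $h\downarrow0$. Hence $\liminf_{h\downarrow0}m_h(x)\ge f(x)/\gamma(x,t)$ for all $x$, with the conventions $0/0=0$ and $r/0=\infty$ for $r>0$.

On $\{V_{t-}=0\}$ we have $O_t=(Y_t,t)$ a.s. So the strong Markov property at $E_t$ gives $\int m_h\,d\kappa_t\le h^{-1}\mathbb E^z\int_{E_t}^{E_{t+h}}f(A_u)\,du$. By Fatou's lemma and (1),
$$
\int\frac{f(x)}{\gamma(x,t)}\,\kappa_t(dx)\le\liminf_{h\downarrow0}\frac1h\int_{t\le s<t+h}f(x)\,U^z(dx,ds).
$$
This proves (b), since the monotone function $M$ has a finite derivative almost everywhere. In case (a), the right side is $\int f(x)p(x,t)\,dx$. Thus $\kappa_t(dx)\le\gamma(x,t)p(x,t)\,dx$.

*Lower bound in (a).* Let $0\le\varphi\in C_c^\infty(S)$ and $0<h<t-\tau$. Let $g_h$ be smooth and nondecreasing, equal to $0$ on $(-\infty,t-h]$ and to $1$ on $[t,\infty)$. For $\psi(x,s)=\varphi(x,s)g_h(s)$, (H2) gives
$$
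\begin{aligned}
\mathcal A\psi&=g_h\mathcal A\varphi+\gamma\varphi g_h'+\int\varphi(x+y,s+w)\,[g_h(s+w)-g_h(s)]\,K(x,s;dy,dw)\\
&\ge\gamma\varphi g_h'-\|\mathcal A\varphi\|_\infty .
\end{aligned}
$$
Dynkin's formula at $E_{t-h}$ and $E_t$ now yields
$$
\begin{aligned}
\mathbb E^z[\varphi(O_t);E_{t-h}<E_t]&\ge\mathbb E^z[\psi(O_t)-\psi(O_{t-h})]\\
&\ge\iint\gamma\varphi p\,g_h'\,dx\,ds-\|\mathcal A\varphi\|_\infty\,\mathbb E^z(E_t-E_{t-h}).
\end{aligned}
$$
Let $h\downarrow0$. Since $E_{t-h}=E_t$ when $h<V_{t-}$, the upper limit of the left side is at most $\int\varphi(x,t)\,\kappa_t(dx)$. Since $g_h'$ is a probability density on $[t-h,t]$ and $E$ is continuous, the right side tends to $\int(\gamma\varphi p)(x,t)\,dx$. Thus $\kappa_t(dx)\ge\gamma(x,t)p(x,t)\,dx$. ∎

## 5. Exceptional times occur

When $\gamma\equiv0$, [10, Theorem 2.3] asserts (11) with $\kappa_t=0$ for every $t\ge\tau$. This fails trivially at $t=\tau$. The following example shows that it can also fail at a time $t>\tau$, even with Lipschitz coefficients. So Theorem 4(b) cannot be extended to every $t$.

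Let $d=1$. For $x\in\mathbb R$ and $\zeta>0$, put
$$
\varepsilon(x)=\frac{x^2}{1+x^2},\qquad\Psi(x)=\int_0^x\varepsilon(r)\,dr=x-\arctan x,
$$
$$
y(x,\zeta)=\varepsilon(x)e^{-\varepsilon(x)\zeta},\qquad w(x,\zeta)=\Psi(x+y(x,\zeta))-\Psi(x).
$$
Let $\tilde\Pi$ be a compensated Poisson measure of intensity $du\,d\zeta$, and define
$$
dA_u=du+\int y(A_{u-},\zeta)\,\tilde\Pi(du,d\zeta),\qquad D_u=D_0+\Psi(A_u)-\Psi(A_0).
$$

*The hypotheses hold.* We have $\int y(x,\zeta)\,d\zeta=\mathbf 1_{\{x\ne0\}}$ and $\Psi'(0)=0$. Itô's formula therefore gives $dD_u=\mu(A_u)\,du+\int w(A_{u-},\zeta)\,\tilde\Pi(du,d\zeta)$, where
$$
\mu(x)=\int w(x,\zeta)\,d\zeta=\int_0^1\!\!\int_0^1\varepsilon\big(x+rr'\varepsilon(x)\big)\,dr\,dr'.
$$
This function is bounded and Lipschitz. With subscripts denoting evaluation at $x_1\ne x_2$,
$$
\int(y_1-y_2)^2\,d\zeta=\frac{(\varepsilon_1-\varepsilon_2)^2}{2(\varepsilon_1+\varepsilon_2)}\le(\sqrt{\varepsilon_1}-\sqrt{\varepsilon_2})^2\le|x_1-x_2|^2 .
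$$
Also $|w_1-w_2|\le|y_1-y_2|+y_1|x_1-x_2|$, while $0\le w\le y\le1$ and $\int y^2\,d\zeta\le\frac12$.

Thus the equation for $(A,D)$ satisfies the Lipschitz and growth conditions of [1, §6.2], with bounded coefficients, and its solution is Feller. Since $\mu=\int w\,d\zeta$, its generator has the form (H2) with $\beta=1$, $\alpha=0$ and $\gamma\equiv0$.

Moreover,
$$
A_u=A_0+\int_0^u\mathbf 1_{\{A_r=0\}}\,dr+\sum_{r\le u}\Delta A_r,
$$
and positive jumps occur at infinite rate away from $0$. So $A$ and $D$ are strictly increasing. The process $A_u-u$ is a martingale with jumps at most $1$, so by optional stopping $A$ passes each level in finite mean time. This gives (H1) and transience.

*The formula fails.* A jump of $A$ from $x$ has size at most $\varepsilon(x)\le|x|/2$. Started from $z=(-1,0)$, the process $A$ therefore passes through $0$ without a jump. At that moment $D$ equals $t_0=1-\pi/4$. Hence $L_{t_0}=O_{t_0}=(0,t_0)$ a.s., and $\kappa_{t_0}=\delta_0$, although $\gamma\equiv0$.

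## References

1. D. Applebaum, *Lévy Processes and Stochastic Calculus*, 2nd ed., Cambridge University Press, 2009.
2. I. Biočić, D. E. Cedeño-Girón and B. Toaldo, Sampling inverse subordinators and subdiffusions, arXiv:2412.15815.
3. I. Biočić and B. Toaldo, Harmonic problems arising from continuous time random walks limit processes, arXiv:2505.14550.
4. I. Biočić and B. Toaldo, Modelling anomalous diffusion: the role of CTRWs and non-local dynamics, arXiv:2607.27150.
5. E. Çinlar, Entrance-exit distributions for Markov additive processes, *Math. Programming Stud.* 5 (1976), 22–38.
6. P. S. Griffin and R. A. Maller, The time at which a Lévy process creeps, arXiv:1106.5921.
7. N. Ikeda and S. Watanabe, On some relations between the harmonic measure and the Lévy measure for a certain class of Markov processes, *J. Math. Kyoto Univ.* 2 (1962), 79–95.
8. O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.
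9. B. Maisonneuve, Changement de temps d'un processus markovien additif, *Séminaire de Probabilités* 11 (1977), 529–538.
10. M. M. Meerschaert and P. Straka, Semi-Markov approach to continuous time random walk limit processes, *Ann. Probab.* 42 (2014), 1699–1723; arXiv:1206.1960.
11. S. Watanabe, On discontinuous additive functionals and Lévy measures of a Markov process, *Japan. J. Math.* 34 (1964), 53–70.
12. M. Weil, Conditionnement par rapport au passé strict, *Séminaire de Probabilités* 5 (1971), 362–372.
13. S. Zhang and Z.-Q. Chen, Stochastic maximum principle for sub-diffusions and its applications, arXiv:2305.03676.
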